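\documentclass[reqno,tbtags,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Sabitov--Gaifullin theorem]
{A short proof of the Sabitov--Gaifullin theorem on volumes of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabitov for $n=3$, and Gaifullin for all $n\ge 4$, showed that the volume of a simplicial polyhedron in~$\R^n$ is a root of a monic polynomial whose coefficients are polynomials in the squared edge lengths. The Bellows Conjecture is a consequence. We give a short proof of this theorem in its strong form, that is, with integer coefficients for $2^{[n/2]}n!$ times the volume, for arbitrary simplicial cycles and for polyhedra with triangular $2$-faces. The core of the known proof is replaced by an induction on the number of vertices, whose step is one Gaussian elimination with a $2\times2$ pivot. Apart from the formula for the volume of a simplex, the only geometric fact used for simplicial polyhedra is that the matrix of squared distances has rank at most $n+2<2n$.
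\end{abstract}

\maketitle

\section{Introduction}

The formulae of Heron and of Cayley and Menger express the squared volume of a simplex through its edge lengths. Nothing of this kind is true for other polygons: the area of a rhombus varies while its sides stay fixed. In 1996 Sabitov~\cite{Sab96}, \cite{Sab98} discovered that in~$\R^3$ the volume~$V$ of every simplicial polyhedron is a root of a monic polynomial that depends only on the combinatorial type and the edge lengths. Connelly, Sabitov, and Walz~\cite{CSW97} found a second proof, and showed that for~$12V$ the coefficients can be taken to be integer polynomials in the squared edge lengths. Gaifullin extended Sabitov's theorem first to dimension~$4$~\cite{Gai11} and then to all dimensions~\cite{Gai12}. Our purpose is to give a short proof of the latter result.

We begin with the definitions. A \textit{simplicial complex\/} on a finite set~$\V$ is a family of subsets of~$\V$ closed under taking subsets. We write $[v_0,\dots,v_k]$ for an oriented $k$-simplex. Chains have integer coefficients, and the chain complex is augmented, so a $0$-chain is a cycle exactly when its coefficients sum to zero.

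\begin{defin}
Let $Z=\sum_j c_j\bigl[v_1^j,\dots,v_n^j\bigr]$ be an $(n-1)$-cycle with vertices in~$\V$, written as a sum over distinct simplices with $c_j\ne0$. The edges of these simplices are the \textit{edges\/} of~$Z$. A \textit{simplicial polyhedron of type\/}~$Z$ is a mapping $P\colon\V\to\R^n$, extended linearly to the simplices of~$Z$. Its \textit{oriented volume\/} is
$$
V_Z(P)=\frac1{n!}\sum_j c_j\det\bigl(P(v_1^j),\dots,P(v_n^j)\bigr).
$$
\end{defin}

Self-intersections and degenerate faces are allowed. The main example of~$Z$ is the fundamental cycle of an oriented pseudo-manifold. If such a pseudo-manifold is embedded by~$P$, then $V_Z(P)$ is, up to sign, the volume it encloses.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{Gai12}}]\label{theorem_main}
Let $n\ge3$ and let $Z$ be an $(n-1)$-cycle. There are polynomials $b_1,\dots,b_N$ with integer coefficients such that
\begin{equation}\label{eq_rel}
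W^{2N}+b_1(\ell)W^{2N-2}+\dots+b_N(\ell)=0
\end{equation}
for every polyhedron~$P$ of type~$Z$, where $W=2^{[n/2]}\,n!\,V_Z(P)$ and $\ell$ is the list of squared edge lengths of~$P$.
\end{theorem}

The theorem also has a version for non-simplicial polyhedra. An \textit{$n$-polyhedron\/} is a finite union of $n$-dimensional convex polytopes in~$\R^n$ whose interior is connected. Its faces and its combinatorial type are recalled in section~\ref{section_ns}.

\begin{theorem}[{\cite[Theorem 1.8 and section 9]{Gai12}}]\label{theorem_ns}
Let $n\ge 3$. For each combinatorial type of $n$-polyhedra, there is a relation~\eqref{eq_rel} with integer polynomials~$b_i$ that holds for all $n$-polyhedra of this type. Here $W$ is $2^{[n/2]}\,n!$ times the volume, and $\ell$ is the list of squared distances between vertices of a common $2$-face. If all $2$-faces are triangles, then $\ell$ consists of squared edge lengths.
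\end{theorem}

A monic polynomial has finitely many roots, and a continuous function on an interval that takes finitely many values is constant. So the two theorems imply Connelly's Bellows Conjecture~\cite{Con78} in the following form.

\begin{cor}
Let $n\ge3$. The oriented volume of a simplicial polyhedron in~$\R^n$ is constant under continuous deformations that preserve the edge lengths. The volume of an $n$-polyhedron is constant under continuous deformations that preserve the combinatorial type and keep every $2$-face congruent to itself.
\end{cor}

We now compare our proof with the earlier ones. Connelly, Sabitov, and Walz~\cite{CSW97} had the idea of testing integrality by places, or equivalently by valuations. Gaifullin~\cite{Gai12} attached to a valuation the clique complex formed by the pairs of vertices whose squared distance lies in the valuation ring. He observed that Theorem~\ref{theorem_main} follows if this complex has no homology in dimension $n-1$. We keep both of these reductions.

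The difficulty lies in the vanishing of homology. In~\cite[sections 6 and 7]{Gai12} it is obtained by constructing special orderings of the simplices of every dimension, analysing a rescaled Cayley--Menger determinant, and verifying a sequence of collapses. Odd and even~$n$ are treated separately, and the even case needs an auxiliary point whose choice depends on the residue characteristic. A later paper~\cite{Gai17} proves a quantitative analogue for complex symmetric matrices of bounded rank, again by orderings and collapses. We know of no other proof for general~$n$.

All of this is replaced here by one observation. Take an entry~$a_{uv}$ of largest absolute value in a symmetric matrix, and eliminate the rows and columns $u$ and~$v$. Then \textit{the rank drops by two, but the link of the vertex~$v$ does not change}. The vanishing of homology follows at once by induction. The separate ingredients of this step are familiar. Largest entries are used to build the orderings in~\cite{Gai12}, and the formulation in terms of rank appears in~\cite{Gai17}. The $2\times2$ pivot is that of Bunch and Parlett~\cite{BP71}. Induction by the link and the deletion of a vertex is a standard tool in combinatorial topology and commutative algebra, see for instance~\cite{DHS13}. No result of these papers is used below.

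The plan of the paper is the following. Section~\ref{section_alg} restates Theorem~\ref{theorem_main} algebraically. Sections~\ref{section_val} and~\ref{section_dist} recall the classical facts we need about valuations and distances. In section~\ref{section_scheme} we state Main Lemma and deduce the theorem from it, and in section~\ref{section_proof} we prove the lemma. Section~\ref{section_ns} derives Theorem~\ref{theorem_ns} from the same lemma.

\section{Algebraic reformulation}\label{section_alg}

To each $v\in\V$ we assign a column $\x_v=(x_{v,1},\dots,x_{v,n})^{\top}$ of independent variables. Let $\Z[\x]$ be the ring of polynomials in all these variables, and $\Q(\x)$ its field of fractions. For vertices $u,v$ and a cycle $Z=\sum_j c_j\bigl[v_1^j,\dots,v_n^j\bigr]$, put
$$
\ell_{uv}=\sum_{i=1}^n(x_{u,i}-x_{v,i})^2,\qquad
W_Z=2^{[n/2]}\sum_jc_j\det\bigl(\x_{v_1^j},\dots,\x_{v_n^j}\bigr).
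$$
The polynomial~$W_Z$ depends additively on~$Z$. Let $R_Z\subset\Z[\x]$ be the subring with unity generated by the~$\ell_{uv}$ for which $\{u,v\}$ is an edge of~$Z$.

\begin{theorem}\label{theorem_alg}
If $n\ge3$, then $W_Z$ is integral over~$R_Z$.
\end{theorem}

This implies Theorem~\ref{theorem_main}. Indeed, let $f(W_Z)=0$, where $f\in R_Z[t]$ is monic of degree~$N$. The polynomial $(-1)^Nf(t)f(-t)$ is monic and even, and it vanishes at~$W_Z$. Substituting $\x_v=P(v)$ gives~\eqref{eq_rel}.

\section{Valuations}\label{section_val}

Let $E$ be a field and $\Gamma$ a totally ordered Abelian group, written multiplicatively. Adjoin to~$\Gamma$ a least element~$0$. A \textit{valuation\/} of~$E$ is a mapping $|\cdot|\colon E\to\Gamma\cup\{0\}$ that vanishes only at~$0$ and satisfies
$$
|ab|=|a|\,|b|,\qquad |a+b|\le\max(|a|,|b|).
$$
It follows that $|a+b|=|a|$ whenever $|b|<|a|$. The subring $\oo=\{a\in E:|a|\le1\}$ is the \textit{valuation ring}. Note that $a^2\in\oo$ implies $a\in\oo$.

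Beyond linear algebra, the proof of Theorem~\ref{theorem_alg} quotes only the following textbook criterion.

\begin{lem}[{\cite[Corollary 5.22 and Exercise 30 of Chapter 5]{AM69}}]\label{lem_val}
Let $R$ be a subring of a field~$E$. An element of~$E$ is integral over~$R$ if and only if it belongs to every valuation ring of~$E$ that contains~$R$.
\end{lem}

\section{Squared distances}\label{section_dist}

The two lemmas of this section are forms of the classical Cayley--Menger relations.

\begin{lem}\label{lem_rank}
For any finite family of points $\x_v\in E^n$, where $E$ is a field, the matrix $(\ell_{uv})$ has rank at most $n+2$.
\end{lem}

\begin{proof}
Put $q_v=\sum_i x_{v,i}^2$. The formula $\ell_{uv}=q_u+q_v-2\sum_{i=1}^nx_{u,i}x_{v,i}$ presents the matrix as a sum of $n+2$ matrices of rank at most~$1$.
\end{proof}

\begin{lem}\label{lem_simplex}
For an $n$-simplex $\Delta=[v_0,\dots,v_n]$, the square $W_{\partial\Delta}^2$ is a polynomial in the~$\ell_{v_iv_j}$ with integer coefficients.
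\end{lem}

\begin{proof}
Let $M$ be the matrix with columns $\x_{v_i}-\x_{v_0}$, $i=1,\dots,n$. By multilinearity, $W_{\partial\Delta}=2^{[n/2]}\det M$. The matrix $G=2M^{\top}M$ has entries
$$
g_{ij}=\ell_{v_0v_i}+\ell_{v_0v_j}-\ell_{v_iv_j},
$$
and $\det G=2^n(\det M)^2$. So $W_{\partial\Delta}^2$ equals $\det G$ for even~$n$ and $\frac12\det G$ for odd~$n$. In the second case, regard the $\ell_{v_iv_j}$, $i<j$, as indeterminates. Since $G$ is symmetric and $g_{ii}=2\ell_{v_0v_i}$, its reduction modulo~$2$ is an alternating matrix of odd order, and hence is singular. Thus all coefficients of~$\det G$ are even.
\end{proof}

\section{Scheme of proof of Theorem~\ref{theorem_alg}}\label{section_scheme}

Fix a valuation of a field~$E$, with valuation ring~$\oo$. Let $S$ be a finite set, and let $A=(a_{pq})_{p,q\in S}$ be a symmetric matrix over~$E$ with diagonal entries in~$\oo$. Consider the simplicial complex
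$$
K(A)=\{\sigma\subset S : a_{pq}\in\oo\ \text{ for all }p,q\in\sigma\}.
$$
It depends only on the entries of~$A$ modulo~$\oo$.

\begin{mlem}
Let $k\ge1$. If $\rank A<2k$, then every $(k-1)$-cycle of~$K(A)$ is a boundary in~$K(A)$.
\end{mlem}

We prove this in the next section, and first show that it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem_alg}]
Take any valuation of~$\Q(\x)$ with $R_Z\subset\oo$. By Lemma~\ref{lem_val}, it suffices to show that $W_Z\in\oo$.

The matrix $A=(\ell_{uv})_{u,v\in\V}$ is symmetric with zero diagonal, and $Z$ is a cycle of~$K(A)$ because $R_Z\subset\oo$. Since $n\ge3$, Lemma~\ref{lem_rank} gives $\rank A\le n+2<2n$. By Main Lemma, $Z=\sum_i m_i\,\partial\Delta_i$ for some integers~$m_i$ and some $n$-simplices~$\Delta_i$ of~$K(A)$. By Lemma~\ref{lem_simplex}, each $W_{\partial\Delta_i}^2$ lies in~$\oo$, and hence so does each~$W_{\partial\Delta_i}$. Therefore $W_Z=\sum_i m_iW_{\partial\Delta_i}\in\oo$.
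\end{proof}

\section{Proof of Main Lemma}\label{section_proof}

We use induction on the cardinality of~$S$, for all~$k$ at once. For $T\subset S$, let $A_T$ denote the principal submatrix of~$A$ indexed by~$T$.

If all entries of~$A$ lie in~$\oo$, then $K(A)$ consists of all subsets of~$S$, and the assertion is clear. Otherwise, choose an entry $t=a_{uv}$ for which $|t|$ is largest. Then $|t|>1$, so $u\ne v$. Put
$$
T=\{p\in S\setminus\{v\} : a_{pv}\in\oo\}.
$$
Then $u\notin T$, and $K(A_T)$ is the link of~$v$. This means that it consists of the sets $\sigma\not\ni v$ with $\sigma\cup\{v\}\in K(A)$.

\smallskip
\textit{Step 1: every $(k-2)$-cycle of the link is a boundary in the link.}
The block~$A_{\{u,v\}}$ has determinant $d=a_{uu}a_{vv}-t^2$, and $|d|=|t|^2\ne0$ because $|a_{uu}a_{vv}|\le1$. In particular $\rank A\ge2$, so $k\ge2$. Use this invertible block to clear the rest of the rows and columns $u$ and~$v$. What remains is the Schur complement, a symmetric matrix~$B$ indexed by $S\setminus\{u,v\}$, with $\rank B=\rank A-2$ and entries
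$$
b_{pq}=a_{pq}-\frac{a_{pu}a_{vv}a_{uq}-a_{pu}\,t\,a_{vq}-a_{pv}\,t\,a_{uq}+a_{pv}a_{uu}a_{vq}}{d}\,.
$$
Let $p,q\in T$, possibly equal. Each term in the numerator is a product of three entries of~$A$. One of the three is $a_{vv}$, $a_{vq}$, or~$a_{pv}$, and so lies in~$\oo$. The other two have absolute value at most~$|t|$. Hence the numerator has absolute value at most $|t|^2=|d|$, and
$$
b_{pq}-a_{pq}\in\oo\qquad\text{for all }p,q\in T.
$$
Thus $B_T$ has diagonal entries in~$\oo$, and $K(B_T)=K(A_T)$. Since $\rank B_T\le\rank A-2<2(k-1)$, the inductive hypothesis for~$B_T$ proves the claim.

\smallskip
\textit{Step 2: removing the vertex~$v$.}
For a chain~$C$ of the link, let $v*C$ be the cone over~$C$ with apex~$v$. It is a chain of~$K(A)$, and $\partial(v*C)=C-v*\partial C$.

Let $Z$ be a $(k-1)$-cycle of~$K(A)$. Write $Z=Z_0+v*Z_1$, where $Z_0$ does not involve~$v$ and $Z_1$ is a $(k-2)$-chain of the link. The terms of $\partial Z=0$ that involve~$v$ give $\partial Z_1=0$. By Step~1, $Z_1=\partial C$ for a chain~$C$ of the link. Then
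$$
Z+\partial(v*C)=Z_0+C
$$
is a cycle of $K(A_{S\setminus\{v\}})$. As $\rank A_{S\setminus\{v\}}<2k$, this cycle is a boundary by the inductive hypothesis. Hence $Z$ is a boundary in~$K(A)$.\qed

\begin{remark}
The bound on the rank is sharp. Let $|t|>1$, and let $A$ be the direct sum of $k$ blocks $\left(\begin{smallmatrix}0&t\\t&0\end{smallmatrix}\right)$. Then $\rank A=2k$, and $K(A)$ is the boundary of the $k$-dimensional cross-polytope, which is a $(k-1)$-sphere.
\end{remark}

\section{Polyhedra with triangular $2$-faces}\label{section_ns}

Here we prove Theorem~\ref{theorem_ns}. The face-by-face scheme is that of~\cite[section 9]{Gai12}. It becomes shorter because Main Lemma applies to each face directly, and because Stokes' formula takes care of the comparison of volumes.

We use the same notion of a face as~\cite{Gai12}. Group the points of an $n$-polyhedron~$P$ according to the tangent cone of~$P$ at them. The closures of the connected components of these groups are the \textit{faces}. A $k$-face is a $k$-polyhedron in a $k$-plane, and its boundary is made of faces of smaller dimensions. The relations $G<F$, where $G\subset\partial F$ and $\dim G=\dim F-1$, generate a partial order on the faces. The resulting poset~$\F$ is the \textit{combinatorial type\/} of~$P$. Let $Q\in\F$ be the $n$-dimensional face; only the faces $F\le Q$ will be needed. The \textit{vertices\/} of~$F$ are the $0$-faces $v\le F$. We denote their set by~$\V_F$, and put $\V=\V_Q$. A $2$-face is a \textit{triangle\/} if it has exactly three vertices, and these are then joined pairwise by edges.

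Give $Q$ the orientation of~$\R^n$, orient the vertices positively, and orient the other faces arbitrarily. The oriented boundary of a face~$F$ of positive dimension is $\sum_G\varepsilon_{F,G}\,G$, where $G$ runs over the faces $G<F$ of dimension $\dim F-1$, and $\varepsilon_{F,G}\in\{0,\pm1\}$. Since the boundary of a boundary vanishes,
\begin{equation}\label{eq_eps}
\sum_G\varepsilon_{F,G}\,\varepsilon_{G,H}=0\qquad\text{whenever }\dim H=\dim F-2.
\end{equation}

A product of monic polynomials is monic. So we may split the polyhedra of type~$\F$ into finitely many classes and treat each class separately. First, we fix the array $\varepsilon=(\varepsilon_{F,G})$. The vertex configurations of the polyhedra with this array form a subset of~$(\R^n)^{\V}$. Like every subset, it is a finite union of sets that are irreducible in the Zariski topology. Second, we fix one such set~$X$.

By irreducibility, the restrictions to~$X$ of the polynomials in~$\Z[\x]$ form an integral domain. Let $E$ be its field of fractions. From now on we regard $\ell_{uv}$ and~$W_Z$ as elements of~$E$. Let $R\subset E$ be the subring generated by the~$\ell_{uv}$ for which $u$ and~$v$ are vertices of a common $2$-face.

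Following~\cite{Gai12}, we call a family of chains $(Y_F)_{F\le Q}$ a \textit{generalized triangulation\/} if $Y_F$ is a $(\dim F)$-chain with vertices in~$\V_F$, and
$$
Y_v=[v]\quad\text{for }v\in\V,\qquad\qquad
\partial Y_F=\sum_G\varepsilon_{F,G}\,Y_G\quad\text{for }\dim F>0.
$$

\begin{lem}\label{lem_volume}
For every generalized triangulation and every polyhedron~$P$ of the chosen class, $W_{\partial Y_Q}$ evaluated at the vertices of~$P$ is $2^{[n/2]}\,n!$ times the volume of~$P$.
\end{lem}

\begin{proof}
Realize the chains~$Y_F$ by affine simplices spanned by vertices of~$P$. We show by induction on $k=\dim F$ that $\int_{Y_F}\omega=\int_F\omega$ for every smooth $k$-form~$\omega$ on~$\R^n$. The case $k=0$ is trivial. For $k>0$, both $Y_F$ and~$F$ lie in one $k$-plane. On this plane $\omega$ has top degree, so it coincides there with~$d\eta$ for some smooth form~$\eta$ on~$\R^n$. By Stokes' formula,
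$$
\int_{Y_F}\omega=\sum_G\varepsilon_{F,G}\int_{Y_G}\eta=\sum_G\varepsilon_{F,G}\int_G\eta=\int_F\omega.
$$
Now take $F=Q$ and $\omega=dx_1\wedge\dots\wedge dx_n$.
\end{proof}

\begin{lem}\label{lem_triang}
Fix a valuation of~$E$ with $R\subset\oo$, and put $K_F=K\bigl((\ell_{uv})_{u,v\in\V_F}\bigr)$. Then there is a generalized triangulation in which every~$Y_F$ is a chain of~$K_F$.
\end{lem}

\begin{proof}
We construct~$Y_F$ by induction on $k=\dim F$, starting from $Y_v=[v]$. For $k>0$, the chain $Z_F=\sum_G\varepsilon_{F,G}Y_G$ lies in~$K_F$. It is a cycle: this is clear for $k=1$, and follows from~\eqref{eq_eps} for $k>1$. We have to show that it is a boundary in~$K_F$.

If $k\le2$, then $\V_F$ is contained in the vertex set of a $2$-face. So $K_F$ is a full simplex, and we are done. Let $k\ge3$. At every point of~$X$, the vertices of~$F$ lie in a Euclidean $k$-plane. By Lemma~\ref{lem_rank}, all minors of order $k+3$ of the matrix $(\ell_{uv})_{u,v\in\V_F}$ vanish on~$X$. Hence its rank over~$E$ is at most $k+2<2k$, and Main Lemma applies.
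\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_ns}]
Generalized triangulations exist, by Lemma~\ref{lem_triang} for the trivial valuation. By Lemma~\ref{lem_volume}, all of them give the same element $W=W_{\partial Y_Q}$ of~$E$, and as a function on~$X$ it is $2^{[n/2]}\,n!$ times the volume. Given a valuation with $R\subset\oo$, compute~$W$ from the generalized triangulation provided by Lemma~\ref{lem_triang}. Lemma~\ref{lem_simplex} gives $W_{\partial\Delta}\in\oo$ for every simplex~$\Delta$ of~$Y_Q$, so $W\in\oo$. By Lemma~\ref{lem_val}, $W$ is integral over~$R$. This is a monic relation valid on all of~$X$. It remains to multiply these relations over the finitely many classes, and to make the product even as in section~\ref{section_alg}.
\end{proof}

\end{document}
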